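\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,text={140mm,215mm},centering]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sS}{\mathscr{S}}

\begin{document}

\title{Every Vassiliev invariant extends to virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kauffman defined Vassiliev invariants of virtual links by the same crossing change condition as for classical links. We prove that every Vassiliev invariant of classical links, with values in any abelian group, extends to a Vassiliev invariant of virtual links of the same order. To do so we combine all the parity projections of a diagram into a linear retraction from virtual links onto classical links. As further applications, we show that link homotopy and many other local equivalence relations on classical links are unchanged by allowing virtual crossings, and we give combinatorial proofs of the embedding theorem of Goussarov, Polyak, and Viro and of Kuperberg's uniqueness theorem.
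\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

This note shows that every Vassiliev invariant of classical links is the restriction of a Vassiliev invariant of virtual links. Kauffman established this for the invariants derived from the Jones polynomial when he introduced virtual knots \cite[Section 7]{Kauffman}. The problem of carrying the whole of classical finite type theory into the virtual category dates from the same time \cite{GPV,FIKM}. We solve it for Kauffman's notion of finite type. The order does not increase, the coefficients are arbitrary, and a single formula extends all invariants at once.

Let \(v\) be an invariant of classical or of virtual links, with values in an abelian group. Given a set \(T\) of classical crossings of a diagram \(D\), write \(D^T\) for the result of exchanging the over- and understrands at the crossings in \(T\). We say that \(v\) is a \emph{Vassiliev invariant of order at most \(n\)} if its linear extension vanishes on
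\begin{equation}\label{Eq:sing}
\sum_{T \subseteq S} (-1)^{|T|} D^T
\end{equation}
for every diagram \(D\) and every set \(S\) of \(n+1\) classical crossings of \(D\).

\begin{theorem}\label{Thm:main}
Let \(v\) be a Vassiliev invariant of order at most \(n\) of classical \(m\)-component links, with values in an abelian group \(G\). Then \(v\) extends to a \(G\)-valued Vassiliev invariant of order at most \(n\) of virtual \(m\)-component links.
\end{theorem}

Denote by \(\Z\cL\) and \(\Z\cV\) the free abelian groups on classical and on virtual links. In each of them let \(F_{n}\) be the subgroup spanned by the sums \eqref{Eq:sing} with \(|S|=n\). The universal form of Theorem~\ref{Thm:main} is as follows.

\begin{corollary}\label{Cor:split}
For every \(n\), the natural map \(\Z\cL/F_n \to \Z\cV/F_n\) is a split injection.
\end{corollary}

The earlier extension results known to us concern particular invariants or low orders, and most require extra structure on the virtual link. Quantum invariants extend to rotational virtual links \cite{Kauffman,KauffmanRot}. The coefficients of the Conway polynomial extend to long virtual knots \cite{CKR}, as do the invariants of orders two and three \cite{GPV,IKT}. There is a well-developed finite type theory in a fixed thickened surface \cite{AMR}, but its invariants need not survive stabilisation; see \cite{CD,Henrich} for work on the virtual theory in low orders.

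A second, more restrictive, notion of finite type is due to Goussarov, Polyak, and Viro. It uses the conversion of classical crossings to virtual ones in place of crossing changes, and their extension conjecture for long knots is stated in those terms \cite{GPV}. We make no claim about that form of the problem. Theorem~\ref{Thm:main} would be false with their definition, under which closed virtual knots have no non-constant invariants of order two \cite{GPV}.

Our starting point is the argument by which Boden and Rushworth prove that minimal crossing diagrams of virtual links have minimal genus \cite{BR}, extending work of Manturov on knots \cite{Manturov13}. They lift each component of a link to a double cover of the supporting surface, so that the crossings between different sheets disappear. This operation, \emph{parity projection}, respects Reidemeister moves on the surface. Their cover is dual to a destabilising curve supplied by Kuperberg's theorem \cite{Kuperberg}. Manturov's projections from virtual to classical knots likewise begin by finding a minimal genus diagram \cite{Manturov13}. A crossing change can alter both the destabilising curves and the minimal genus, so these constructions give no control over the sums \eqref{Eq:sing}.

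We avoid choosing a cover. Instead we project with respect to every subspace of parities, and weight the results by the M\"obius function of the lattice of subspaces. The contribution of a superfluous handle then cancels, wherever the handle may be. This leads to Theorem~\ref{Thm:retract}, from which Theorem~\ref{Thm:main} follows. It assigns to a virtual link diagram an integer combination of classical subdiagrams, whose class in \(\Z\cL\) is an invariant and whose coefficients do not depend on the over/under information. Manturov points out that a projection defined on Gauss diagrams and respecting each Reidemeister move would be desirable, but seems not to exist \cite[Section 2]{Manturov13}. Our construction provides one once linear combinations are allowed.

No \(3\)-manifold topology is used. We therefore obtain a combinatorial proof that classical links embed in virtual links, as Manturov did for braids \cite{ManturovBraids}, together with control over the moves required (Proposition~\ref{Prop:sequence}). The method also applies to link homotopy and to other local moves (Propositions~\ref{Prop:homotopy} and~\ref{Prop:local}).

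The projection is built in Section~\ref{Sec:proj} and applied in Section~\ref{Sec:apps}.

\subsubsection*{Conventions}
Links are oriented and their components are ordered. Surfaces are closed and oriented, and may be disconnected. To \emph{compress} a surface is to cut it along a simple closed curve and cap the two new boundary circles with discs. We identify virtual link diagrams that differ by detour moves or, equivalently, that have the same Gauss diagram \cite{GPV}. A virtual link is thus a class of diagrams under the classical moves \(RI\), \(RII\), and \(RIII\). The word \emph{crossing} on its own means classical crossing, and \(X(D)\) is the set of crossings of \(D\). For \(A \subseteq X(D)\), the \emph{subdiagram} \(D_A\) is formed by making every crossing outside \(A\) virtual. The \emph{shadow} of \(D\) is obtained by forgetting which strand is on top at each crossing.

\section{A linear parity projection for links}\label{Sec:proj}

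We define the projection and prove its invariance in Section~\ref{Sec:comb}. In Section~\ref{Sec:top} we describe it in terms of covering spaces and compute an example.

\subsection{Combinatorial definition}\label{Sec:comb}

A diagram \(D\) determines a \(4\)-valent ribbon graph with vertex set \(X(D)\); a component without crossings is thickened to an annulus. Capping the boundary circles with discs gives the \emph{Carter surface} \(\Sigma_D\) \cite{Carter,KK}. We call these discs \emph{faces}. Every crossing has four \emph{corners}, each lying in a face. If \(D\) is drawn on a surface so that all complementary regions are discs, then that surface is \(\Sigma_D\).

Say that \(D\) is \emph{planar} if \(\Sigma_D\) is a union of spheres. A planar diagram determines a classical link \([D]\), the split union of the links drawn on these spheres. A classical diagram is planar, and in that case \([D]\) is the link it depicts.

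\begin{definition}\label{Def:parity}
A \emph{parity} of \(D\) is a function \(f \colon X(D) \to \Z_2\) such that for every face \(F\)
\begin{equation}\label{Eq:face}
\sum_{\text{corners of } F} f(\text{crossing at the corner}) = 0 .
\end{equation}
The parities form a vector space \(P(D)\) over \(\Z_2\). For a subspace \(V \leq P(D)\) let \(Z(V)\) be the set of crossings at which all elements of \(V\) vanish, and set \(p_V(D) = D_{Z(V)}\).
\end{definition}

For a knot, \(P(D)\) is dual to the parity group of \cite{IMN} and \cite[Section 4]{Manturov13}. Note that \(p_0(D)=D\), and that \(p_V(D)\) has fewer crossings than \(D\) if \(V \neq 0\).

\begin{lemma}\label{Lem:nonzero}
If \(D\) is not planar then \(P(D) \neq 0\).
\end{lemma}

\begin{proof}
A component of \(\Sigma_D\) of genus \(h \geq 1\) with \(k\) crossings has \(2k\) edges and \(k+2-2h\) faces. The equations \eqref{Eq:face} for these faces sum to zero, since each crossing has four corners. Their solution space therefore has dimension at least \(2h-1\). Extend a non-zero solution by zero over the other components.
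\end{proof}

We now follow faces and parities through a Reidemeister move. Write the move as \(D' \to D\), in a direction that does not increase the number of crossings, and let \(M \subseteq X(D')\) be the set of crossings involved. Regard \(X(D)\) as a subset of \(X(D')\). For \(RIII\) we do so by matching the crossings formed by the same pair of strands.

The elements of \(M\) are the vertices of a monogon, bigon, or triangle face of \(D'\). Carrying out the move in a disc neighbourhood of this face draws \(D\) on \(\Sigma_{D'}\). For \(RI\) and \(RIII\) all complementary regions remain discs, so \(\Sigma_D=\Sigma_{D'}\). For \(RII\) write \(M=\{x,y\}\), and let \(F_x\) and \(F_y\) be the faces containing the corners opposite the bigon at \(x\) and \(y\). The move joins \(F_x\) to \(F_y\) by a band, and the other regions remain discs. If \(F_x \neq F_y\) the new region is a disc, and again \(\Sigma_D=\Sigma_{D'}\). If \(F_x=F_y\) the new region is an annulus, and \(\Sigma_D\) is the compression of \(\Sigma_{D'}\) along its core. In this last case only, we call the move \emph{compressing}.

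\begin{lemma}\label{Lem:moves}
Let \(D' \to D\) and \(M\) be as above.
\begin{enumerate}
\item Every \(f \in P(D')\) satisfies \(\sum_{x \in M} f(x)=0\).
\item If the move is not compressing, restriction to \(X(D)\) is an isomorphism \(P(D') \to P(D)\).
\item If the move is compressing, the indicator function \(\delta\) of \(M\) lies in \(P(D')\).
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is Equation~\eqref{Eq:face} for the monogon, bigon, or triangle. We assume that a function \(f\) satisfies it, and compare the remaining equations.

For \(RI\), the function \(f\) vanishes at the crossing of \(M\), and the remaining equations are those of \(D\).

For \(RIII\), write \(M=\{x,y,z\}\). Six sectors surround the triangle. A sector with corners at two of these crossings on one side of the move has a single corner, at the third crossing, on the other side. As \(f(x)+f(y)+f(z)=0\), each sector makes the same contribution to \eqref{Eq:face} in both diagrams.

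For \(RII\), the outer side of each edge of the bigon contributes \(f(x)+f(y)=0\) to a single face. The only other corners at \(x\) and \(y\) outside the bigon are those defining \(F_x\) and \(F_y\). If \(F_x \neq F_y\), the equations of these faces read
\[
f(x)+s_x=0 \quad\text{and}\quad f(y)+s_y=0,
\]
where \(s_x\) and \(s_y\) are the sums over their corners at crossings outside \(M\). These equations determine \(f(x)=f(y)\), and are solvable precisely when \(s_x+s_y=0\). This is the equation of the merged face of \(D\), and (2) follows. If \(F_x=F_y\), the two opposite corners also contribute \(f(x)+f(y)=0\) to a single face. Hence \(\delta\) satisfies every equation, which proves (3).
\end{proof}

For a \(d\)-dimensional vector space \(V\) over \(\Z_2\) put
\[
\mu(V)=(-1)^d\, 2^{d(d-1)/2}.
\]
This is the M\"obius function of the lattice of subspaces. We need one property of it, a special case of Weisner's theorem \cite{Weisner}.

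\begin{lemma}\label{Lem:weisner}
Let \(P\) be a finite vector space over \(\Z_2\) and let \(0 \neq \delta \in P\). Suppose that \(\Phi\) is a function from the subspaces of \(P\) to an abelian group, such that \(\Phi(V)\) depends only on \(V+\langle\delta\rangle\). Then \(\sum_{V \leq P} \mu(V)\Phi(V)=0\).
\end{lemma}

\begin{proof}
Fix a subspace \(W\) of dimension \(d\) containing \(\delta\). The subspaces \(V\) with \(V+\langle\delta\rangle=W\) are \(W\) itself and the \(2^{d-1}\) complements of \(\langle\delta\rangle\) in \(W\). Their weights sum to
\[
(-1)^d\,2^{d(d-1)/2}+2^{d-1}(-1)^{d-1}\,2^{(d-1)(d-2)/2}=0. \qedhere
\]
\end{proof}

Fix a class \(\sS\) of surfaces that is closed under homeomorphism and compression, and call \(D\) an \emph{\(\sS\)-diagram} if \(\Sigma_D \in \sS\). For Theorem~\ref{Thm:main} we need only the class of unions of spheres, whose diagrams are the planar ones.

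\begin{definition}[Linear parity projection]\label{Def:R}
Define an element \(R(D)\) of the free abelian group on \(\sS\)-diagrams, by recursion on the number of crossings, as follows:
\begin{equation}\label{Eq:R}
R(D)=
\begin{cases}
D & \text{if } \Sigma_D \in \sS,\\[4pt]
-\displaystyle\sum_{0 \neq V \leq P(D)} \mu(V)\, R\bigl(p_V(D)\bigr) & \text{otherwise.}
\end{cases}
\end{equation}
\end{definition}

Running the recursion while recording which crossings are retained gives an expression
\begin{equation}\label{Eq:coeff}
R(D)=\sum_{A \subseteq X(D)} c(D,A)\, D_A ,
\end{equation}
where the integer \(c(D,A)\) is zero unless \(D_A\) is an \(\sS\)-diagram. The Carter surfaces and the parities of all subdiagrams of \(D\) are determined by the shadow of \(D\). Hence so are the integers \(c(D,A)\).

\begin{proposition}\label{Prop:inv}
Let \(D' \to D\) be a Reidemeister move. Then \(R(D')-R(D)\) is an integer combination of differences \(E'-E\), where \(E'\) and \(E\) are \(\sS\)-diagrams, are subdiagrams of \(D'\) and \(D\) respectively, and are related by the same move.
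\end{proposition}

\begin{proof}
We may assume that the move does not increase the number of crossings. Write \(\equiv\) for congruence modulo the differences in the statement, and induct on \(|X(D')|\). If \(\Sigma_{D'} \in \sS\) then \(\Sigma_D \in \sS\), as \(\sS\) is closed under compression. In this case \(R(D')-R(D)=D'-D\), as required.

Suppose that \(\Sigma_{D'} \notin \sS\). For \(V \leq P(D')\) consider the subdiagram
\[
Q_V=D_{Z(V) \cap X(D)}
\]
of \(D\). By Lemma~\ref{Lem:moves}(1), the set \(Z(V)\) cannot omit exactly one element of \(M\). If it contains \(M\), then \(p_V(D')\) and \(Q_V\) are related by the given move. Otherwise the move is an \(RII\) in which both crossings have become virtual, or an \(RIII\) in which at least two have, and \(p_V(D')=Q_V\) by a detour move.

When \(V \neq 0\) the diagram \(p_V(D')\) has fewer crossings than \(D'\). By induction \(R(p_V(D')) \equiv R(Q_V)\), so that
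\begin{equation}\label{Eq:step}
R(D') \equiv -\sum_{0 \neq V \leq P(D')} \mu(V)\, R(Q_V).
\end{equation}
It remains to identify the right-hand side with \(R(D)\).

If the move is not compressing then \(\Sigma_D=\Sigma_{D'} \notin \sS\). The isomorphism of Lemma~\ref{Lem:moves}(2) matches the subspaces of \(P(D')\) with those of \(P(D)\), and under it \(Q_V=p_V(D)\). The right-hand side of \eqref{Eq:step} is then the definition of \(R(D)\).

If the move is compressing, let \(\delta\) be the parity of Lemma~\ref{Lem:moves}(3). It vanishes on \(X(D)\), so \(Q_V\) depends only on \(V+\langle\delta\rangle\). Lemma~\ref{Lem:weisner} gives
\[
\sum_{V \leq P(D')} \mu(V)\, R(Q_V)=0.
\]
The term with \(V=0\) is \(R(D)\), so once more the right-hand side of \eqref{Eq:step} equals \(R(D)\).
\end{proof}

\subsection{Topological definition}\label{Sec:top}

Following \cite[Section 2.2]{BR}, we now interpret parities as lifts. View \(D\) as an immersion of circles in \(\Sigma_D\). Take a double cover of \(\Sigma_D\), possibly trivial, together with a lift of this immersion. Set \(f(x)=0\) if the lifts of the two branches through a crossing \(x\) pass through the same point above \(x\), and \(f(x)=1\) if they do not.

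\begin{proposition}\label{Prop:lift}
The functions obtained in this way are exactly the parities of \(D\).
\end{proposition}

\begin{proof}
Given a cover and a lift, follow the lifted edges around the boundary of a face. One must change sheets at precisely the corners where \(f=1\). The cover is trivial over the face, so the number of changes is even, which is \eqref{Eq:face}.

Conversely, let \(f\) be a parity. Take two copies of the circles, indexed by \(\Z_2\). At each crossing \(x\), make copy \(i\) of one branch cross copy \(i+f(x)\) of the other. The result is a double cover of the graph of \(D\), whose monodromy around a face is the sum in \eqref{Eq:face}. It therefore extends over \(\Sigma_D\), and copy \(0\) is a lift that gives rise to \(f\).
\end{proof}

The parities of Boden and Rushworth arise from the covers dual to simple closed curves. Replacing \(\Z_2\) by \(\operatorname{Hom}(V,\Z_2)\) in the construction above shows that \(p_V(D)\) is the diagram of a lift of \(D\) to a cover of degree \(|V|\). Thus \(R(D)\) is a weighted sum over towers of lifts, in which one returns to the Carter surface after each lift and stops on reaching \(\sS\).

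\begin{example}\label{Ex:torus}
Let \(\sS\) be the class of unions of spheres. On a torus draw a meridian \(K_1\) and a longitude \(K_2\) that cross once. This is the virtual Hopf link. Its only non-zero parity removes the crossing, so \(R\) sends it to the unlink.

Now add a small circle \(K_3\) that crosses each of \(K_1\) and \(K_2\) twice, forming a clasp with each, and call the result \(D\). As \(K_1\) and \(K_2\) generate the homology of the torus, \(D\) lifts only to the trivial double cover. Hence \(P(D)\) has dimension two, and each of the three non-zero parities separates one component from the other two. Let \(U\) be the three-component unlink, and let \(H_{i}\) be the Hopf link formed by \(K_i\) and \(K_3\), together with a split unknot. The three lines of \(P(D)\) have \(\mu=-1\) and the whole space has \(\mu=2\), so
\[
R(D)=H_{1}+H_{2}+U-2U=H_{1}+H_{2}-U .
\]
\end{example}

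\section{Applications of the linear parity projection}\label{Sec:apps}

We deduce the extension theorem in Section~\ref{Sec:thm}, and turn to sequences of moves in Section~\ref{Sec:moves}.

\subsection{Proof of Theorem \ref{Thm:main}}\label{Sec:thm}

Take \(\sS\) to be the class of unions of spheres. With the coefficients of \eqref{Eq:coeff}, set
\begin{equation}\label{Eq:r}
r(D)=\sum_{\substack{A \subseteq X(D)\\ D_A \text{ planar}}} c(D,A)\,[D_A] \ \in\ \Z\cL .
\end{equation}

\begin{theorem}\label{Thm:retract}
Formula \eqref{Eq:r} defines a homomorphism \(r \colon \Z\cV \to \Z\cL\) with the following properties.
\begin{enumerate}
\item If \(L\) is a classical link then \(r(L)=L\).
\item For every virtual link \(L\), the coefficients of \(r(L)\) sum to \(1\), and every link that occurs has as many components as \(L\).
\item For every \(n\) we have \(r(F_n) \subseteq F_n\).
\end{enumerate}
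\end{theorem}

\begin{proof}
Let \(E' \to E\) be a Reidemeister move between planar diagrams that does not increase the number of crossings. It is an ordinary Reidemeister move on a sphere of \(\Sigma_{E'}\). If it is compressing, it is followed by cutting that sphere along a circle disjoint from the diagram, which displays the link as a split union. In both cases \([E']=[E]\). By Proposition~\ref{Prop:inv}, it follows that \(r(D)\) depends only on the virtual link represented by \(D\).

Property (1) holds because \(R\) fixes planar diagrams.

If \(D\) is not planar then \(P(D) \neq 0\) by Lemma~\ref{Lem:nonzero}, and Lemma~\ref{Lem:weisner} with \(\Phi=1\) gives \(-\sum_{V \neq 0}\mu(V)=1\). By induction using \eqref{Eq:R}, the coefficients of \(r(D)\) sum to \(1\). Passing to a subdiagram preserves the components, and (2) follows.

For (3), let \(S\) be a set of \(n\) crossings of \(D\). The diagrams \(D^T\) share a shadow, so \(c(D^T,A)=c(D,A)\), and \((D^T)_A\) is planar exactly when \(D_A\) is. Therefore
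\[
r\Bigl(\sum_{T \subseteq S}(-1)^{|T|}D^T\Bigr)
=\sum_{\substack{A \subseteq X(D)\\ D_A \text{ planar}}} c(D,A) \sum_{T \subseteq S}(-1)^{|T|}\bigl[(D_A)^{T \cap A}\bigr].
\]
If some \(x \in S\) lies outside \(A\), the inner sum vanishes, as the terms with and without \(x\) cancel in pairs. If \(S \subseteq A\), the inner sum is a generator of \(F_n \subseteq \Z\cL\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main} and Corollary~\ref{Cor:split}]
Extend \(v\) linearly and put \(\widetilde v=v \circ r\). By Theorem~\ref{Thm:retract} this is an invariant of virtual \(m\)-component links that agrees with \(v\) on classical links and vanishes on \(F_{n+1}\). Similarly, \(r\) induces a left inverse of the map \(\Z\cL/F_n \to \Z\cV/F_n\).
\end{proof}

The extension is computed from any one diagram by the finite recursion \eqref{Eq:R}. Unlike that of a classical invariant, its \(n\)-th difference may depend on the whole shadow, and not only on the chord diagram of the \(n\) chosen crossings. For instance, by Example~\ref{Ex:torus} the extended linking number vanishes on the virtual Hopf link for both choices of crossing.

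\subsection{Realising virtual sequences of moves on classical diagrams}\label{Sec:moves}

The remaining applications rest on a simple observation. If \(a\) and \(b\) are vertices of a graph, and \(a-b\) is an integer combination of differences of adjacent vertices, then \(a\) and \(b\) are joined by a path. To see this, sum the coefficients over the connected component of \(a\).

\begin{proposition}\label{Prop:sequence}
Let \(\sS\) be a class of surfaces closed under homeomorphism and compression. Suppose that \(D_1 \to \cdots \to D_k\) is a sequence of Reidemeister moves, and that \(D_1\) and \(D_k\) are \(\sS\)-diagrams. Then \(D_1\) and \(D_k\) are joined by a sequence of \(\sS\)-diagrams, each a subdiagram of some \(D_i\), in which every move is a copy of one of the original moves or of its inverse.
\end{proposition}

\begin{proof}
We have \(D_1-D_k=\sum_i \bigl(R(D_i)-R(D_{i+1})\bigr)\). Apply Proposition~\ref{Prop:inv} to each term, and then the observation above.
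\end{proof}

For unions of spheres this recovers the theorem that virtually equivalent classical links are isotopic \cite[Theorem 1.B]{GPV}. It also gives more. If two classical knot diagrams are joined through virtual diagrams with at most \(N\) crossings, using only certain types of Reidemeister move, then they are joined through diagrams on the sphere subject to the same restrictions.

Kuperberg's uniqueness theorem \cite{Kuperberg} follows too, in diagrammatic form. Call a diagram \emph{irreducible} if no sequence of non-compressing moves and their inverses leads from it to a diagram that admits a compressing move. Let \(D_1\) and \(D_2\) be equivalent irreducible diagrams, with \(\chi(\Sigma_{D_1}) \leq \chi(\Sigma_{D_2})\). Compression raises the Euler characteristic, so we may take \(\sS\) to be the class of surfaces with \(\chi \geq \chi(\Sigma_{D_1})\). In a sequence of \(\sS\)-diagrams from \(D_1\) to \(D_2\), the first change of surface cannot lower \(\chi\), and it cannot be a compression because \(D_1\) is irreducible. Thus the entire sequence takes place on one surface.

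Next we allow moves that change the link type. Two virtual links are \emph{homotopic} if they are related by Reidemeister moves and by changes of crossings whose two strands belong to the same component \cite{DK}.

\begin{proposition}\label{Prop:homotopy}
Classical links that are homotopic as virtual links are link homotopic.
\end{proposition}

\begin{proof}
Let \(x\) be a self-crossing of a component of \(D\). The sums \eqref{Eq:r} for \(D\) and \(D^{\{x\}}\) have the same coefficients, and corresponding terms are equal or differ by a self-crossing change. Hence, if \(L\) and \(L'\) are classical and virtually homotopic, \(L-L'=r(L)-r(L')\) is a combination of differences of link homotopic classical links. Apply the observation.
\end{proof}

A \emph{pure move} on \(k\) strands is a pair \((\tau,\tau')\) of oriented classical tangles, each consisting of \(k\) numbered arcs, such that corresponding arcs have the same initial and terminal points. It is applied to a classical or virtual diagram by replacing a diagram of one tangle with a diagram of the other, inside a disc that contains nothing else. For a set \(J\) of strands, let \(\tau_J\) and \(\tau'_J\) be the subtangles that they form. A family \(\mathcal M\) of pure moves is \emph{hereditary} if, for every \((\tau,\tau') \in \mathcal M\) and every \(J\), either \(\tau_J\) is isotopic to \(\tau'_J\) or \((\tau_J,\tau'_J) \in \mathcal M\).

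Any family of pure moves that become isotopies when any one strand is deleted is hereditary. Examples are the \(2j\)-moves, the \(\Delta\)-move, and Habiro's \(C_j\)-moves \cite{Habiro}, for each fixed \(j\).

\begin{proposition}\label{Prop:local}
Let \(\mathcal M\) be a hereditary family of pure moves. If two classical links are related by moves from \(\mathcal M\) through virtual links, then they are related by moves from \(\mathcal M\) through classical links.
\end{proposition}

\begin{proof}
Let \(\mathcal N \subseteq \Z\cL\) be spanned by the differences of classical links that are related by one move from \(\mathcal M\). As before, it suffices to show that \(r(D)-r(D') \in \mathcal N\) whenever the virtual diagrams \(D\) and \(D'\) differ by some \((\tau,\tau') \in \mathcal M\) in a disc \(B\). We induct first on the number of strands, and then on the number of crossings outside \(B\).

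Since \(r\) is an invariant, we may use \(RII\) moves in \(B\) to make the diagrams of \(\tau\) and \(\tau'\) connected. A neighbourhood of either diagram, together with the faces it encloses, is then a copy of \(B\). So \(D\) and \(D'\) have the same Carter surface \(\Sigma\), and they differ only in a disc \(B \subset \Sigma\). If \(\Sigma\) is a union of spheres there is nothing more to prove, so suppose that it is not.

Realise \(f \in P(D)\) by a cover and a lift, using Proposition~\ref{Prop:lift}. The cover is trivial over \(B\), so the lift labels each strand of \(\tau\) by a sheet, which we regard as an element of \(\Z_2\). At a crossing in \(B\), the value of \(f\) is the sum of the labels of the two strands. As the diagram of \(\tau\) is connected, \(f\) determines the labels up to a common constant, and does so linearly. The move is pure, so the lift of \(D\) outside \(B\) extends to a lift of \(D'\) with the same labels. This defines a linear map \(P(D) \to P(D')\), which is an isomorphism by symmetry. Identifying the two spaces, we obtain from \eqref{Eq:R}
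\[
r(D)-r(D')=-\sum_{V \neq 0}\mu(V)\Bigl(r\bigl(p_V(D)\bigr)-r\bigl(p_V(D')\bigr)\Bigr).
\]

Fix \(V \neq 0\). Partition the strands into blocks \(J_1,\dots,J_s\), placing two strands in the same block if every element of \(V\) gives them equal labels. The diagrams \(p_V(D)\) and \(p_V(D')\) agree outside \(B\), and inside \(B\) they retain exactly the crossings whose strands lie in one block.

If \(s=1\), all crossings in \(B\) are retained. Some crossing outside \(B\) must then be removed, and the second induction hypothesis applies. If \(s>1\), the tangles \(\tau_{J_i}\) meet one another only in virtual crossings, so detour moves place them in disjoint discs. Replacing them one at a time by the \(\tau'_{J_i}\) converts \(p_V(D)\) into \(p_V(D')\). Each replacement is an isotopy or a move of \(\mathcal M\) on fewer strands, and the first induction hypothesis applies. In both cases the term indexed by \(V\) lies in \(\mathcal N\).
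\end{proof}

For example, a classical knot that can be untied by \(4\)-moves with the help of virtual crossings can be untied by \(4\)-moves without them.

We end with a move to which our argument does not apply. \emph{Virtualisation} reverses an arrow of a Gauss diagram while keeping its sign. The virtualisation conjecture asserts that classical links related by Reidemeister moves and virtualisations are isotopic (see \cite{IM}). The analogue for pure braids is proved in \cite{ManturovBraids}. Virtualisation changes the faces of a diagram, on which Definition~\ref{Def:R} depends.

\begin{question}
Is there a homomorphism \(\Z\cV \to \Z\cL\) with the properties of Theorem~\ref{Thm:retract} that is also invariant under virtualisation? More modestly, does every Vassiliev invariant of classical links have an extension that is invariant under virtualisation?
\end{question}

A positive answer to the first question would prove the virtualisation conjecture.

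\end{document}
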